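\documentclass[11pt,a4paper,oneside]{amsart}

\usepackage{geometry}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[The first gap for a single shape operator]{The first gap for a single shape operator of a closed minimal submanifold in the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

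\begin{abstract}
Fix $q\geqslant1$ and $\eps\in(0,1)$, and let $n$ be sufficiently large. We prove that every closed minimal submanifold $M^n$ of the unit sphere $\Sph^{n+q}$ which is not totally geodesic has a unit normal vector $\xi$ whose shape operator satisfies
\[
|A_\xi|^2>(1-\eps)n .
\]
It follows that, in each fixed codimension, the best constant in Yau's sectional curvature pinching theorem tends to zero as $n\to\infty$. Both statements are asymptotically sharp.
\end{abstract}


\maketitle

\tableofcontents

\section{Main theorem}

Let $M^n$ be a closed connected submanifold immersed in the unit sphere $\Sph^{n+q}$. Write $h$ for its second fundamental form, $A_\xi$ for its shape operators, $S=|h|^2$ and $S_{\max}=\max_MS$. The study of curvature gaps began with the following theorem of 1968.

\begin{theorem}[Simons \cite{Simons}]\label{thm:simons}
If $M$ is minimal and not totally geodesic, then
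\[
S_{\max}\geqslant\frac{n}{2-1/q}.
\]
\end{theorem}

By Lawson \cite{Lawson} and Chern--do Carmo--Kobayashi \cite{CdCK}, equality occurs only for the Clifford hypersurfaces and the Veronese surface. For $q\geqslant2$, Li--Li \cite{LiLi} and Chen--Xu \cite{ChenXu} raised the constant to $2n/3$. For $n\geqslant3$, explicit gaps above $2n/3$ were found by Li--Zhao \cite{LiZhao}, Lei \cite{Lei} and Xu--Zhao \cite{XuZhao}. Xu--Zhao conjectured that the sharp bound is $S_{\max}\geqslant n$, and Ge--Jia--Li \cite{GJL} have recently proved this.

The function $S$ adds the contributions of all $q$ normal directions. Finer information is carried by the \emph{fundamental matrix} $\Gamma=(\langle A_\alpha,A_\beta\rangle)$, whose eigenvalues $\lambda_1\geqslant\cdots\geqslant\lambda_q$ satisfy
\[
S=\lambda_1+\cdots+\lambda_q,\qquad \lambda_1=\max_{|\xi|=1}|A_\xi|^2 .
\]
Lu \cite{Lu} proved a gap at $n$ for $S+\lambda_2$, and Liu--Yang \cite{LiuYang} did so for $\lambda_1+\cdots+\lambda_{\min\{n,q\}}+\lambda_2$. For $\lambda_1$ alone, all these theorems give lower bounds of size about $n/q$ when $q\leqslant n$. When the normal bundle is flat, the Simons identity gives $\max\lambda_1\geqslant n$. For rigidity under a smallness condition on the normal curvature, see Ge--Li--Zhang \cite{GLZ}.

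A similar loss appears in pinching theorems for the sectional curvature $K$. A closed minimal hypersurface with $K>0$ is totally geodesic. For $q\geqslant2$, the same conclusion was obtained by Yau \cite{Yau} when $K>\frac{q-1}{2q-1}$, by Itoh \cite{Itoh} when $K>\frac{n}{2(n+1)}$, and by Gu--Xu \cite{GuXu} when $K>\frac{q}{2(q+1)}$. None of these constants is below $1/3$. The second part of the following question is contained in \cite[Open Problem B]{GuXu}.

\begin{question}\label{question}
For closed minimal submanifolds of a given codimension in the sphere, what is the first gap for $\lambda_1$? What is the best pinching constant for the sectional curvature?
\end{question}

We answer both parts asymptotically. As the dimension grows, the constants become those of hypersurfaces.

\begin{theorem}\label{thm:main}
For every integer $q\geqslant1$ and every $\eps\in(0,1)$ there is $n_0=n_0(q,\eps)$ with the following property. Let $M^n$ be a closed minimal submanifold in $\Sph^{n+q}$ with $n\geqslant n_0$. If
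\[
|A_\xi|^2\leqslant(1-\eps)n\quad\text{for every unit normal vector }\xi,
\]
then $M$ is totally geodesic.
\end{theorem}

\begin{corollary}\label{cor:yau}
Let $n\geqslant n_0(q,\eps)$. A closed minimal submanifold $M^n$ in $\Sph^{n+q}$ with $K\geqslant\eps$ is totally geodesic. More generally, if a closed submanifold $M^n$ in $\Sph^{n+q}$ has parallel mean curvature vector of length $H$ and $K\geqslant\eps(1+H^2)$, then it is totally umbilical.
\end{corollary}

The hypothesis of Theorem~\ref{thm:main} allows $S$ to be as large as $(1-\eps)qn$, and nothing is assumed about the normal curvature. The Clifford hypersurfaces have $\lambda_1\equiv n$ and $K\geqslant0$, so both results are asymptotically sharp.

Two further examples explain the form of the theorem. The focal submanifolds $M_+$ of Ferus--Karcher--M\"unzner \cite{FKM} exist in every codimension $q\geqslant2$ for infinitely many $n$, and they have $\lambda_1\equiv n-q+1$. Hence the hypothesis cannot be weakened to $|A_\xi|^2<n$. The minimal immersion $\Sph^1\times\Sph^{n-1}\to\Sph^{2n-1}$, $(x,y)\mapsto x\otimes y$, has $\lambda_1\equiv2$. Hence $n_0$ must depend on $q$.

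We do not compute $n_0$, and we do not determine the exact constants in Question~\ref{question} for a given $n$. In particular, Theorem~\ref{thm:main} does not contain the exact bound $S_{\max}\geqslant n$ of \cite{GJL}.

The proof is motivated by the gap theorem of Cao--Li \cite{CaoLi} for self-shrinkers. They work with the mean curvature vector, whose equation contains no commutators. Our submanifolds have zero mean curvature, and we use instead the trace of $h$ over a subspace of bounded codimension in the tangent space. The main new step is to choose this subspace so that $h$ remains almost zero on it along a Brownian path. The commutators then disappear from the equation of the partial trace, and the partial trace must be small. This step uses the chaos expansion of Veretennikov--Krylov \cite{VK}. As in \cite{LiZhao,XuZhao}, the final contradiction comes from the Ricci identity.

\section{Preliminaries}

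Fix $q$ and $\eps$, and suppose that Theorem~\ref{thm:main} fails. Then there is a sequence of closed minimal submanifolds $M^n$ of codimension $q$, with $n\to\infty$, which satisfy its curvature hypothesis and are not totally geodesic. We work with this sequence until the contradiction in Section~\ref{sec:proof}. The word \emph{bounded} always means bounded independently of $n$ and of the point. Constants $C$ never depend on $n$.

We rescale the ambient sphere to radius $\sqrt n$. Its curvature is then $1/n$, and
\begin{equation}\label{eq:hyp}
0\leqslant\Gamma\leqslant1-\eps,\qquad |h|^2\leqslant q .
\end{equation}
Here $|\cdot|$ is the Frobenius norm. For matrices, $\|\cdot\|_{\op}$ is the operator norm and $\|\cdot\|_*$ is the sum of the singular values. All projections are orthogonal. The Simons identity \cite{Simons} becomes
\begin{equation}\label{eq:simons}
\Delta h=(1-\Gamma)h-\cC,\qquad
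\cC^\alpha=\sum_\beta[A_\beta,[A_\beta,A_\alpha]].
\end{equation}

Let $\cF$ be the compact bundle of orthonormal tangent and normal frames of $M$, and let $E_1,\dots,E_n$ be its standard horizontal vector fields. We regard a tensor $T$ as the function on $\cF$ given by its components. Then $\nabla_kT=E_kT$ and $\Delta=\sum_kE_k^2$. The slots created by differentiation are written last.

Let $W$ be a Brownian motion in $\RR^n$. For $u\in\cF$, define $u_t$ and $P_t$ by
\[
du_t=\sqrt2\sum_kE_k(u_t)\circ dW_t^k,\qquad u_0=u,\qquad P_tf(u)=\EE f(u_t).
\]
Then $\partial_tP_t=\Delta P_t=P_t\Delta$ on smooth functions, and $P_t$ restricts to the heat semigroup on tensors; see \cite{Hsu}. For every norm on the space of components, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\|P_tT\|\leqslant P_t\|T\| .
\end{equation}

Taking a trace can increase the norm of a tensor by a factor $\sqrt n$, so traces have to be recorded. We write $T_1*T_2*T_3$ for a contraction of $T_1\otimes T_2\otimes T_3$ in which \emph{no two slots of the same factor are contracted}. By the Cauchy--Schwarz inequality,
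\[
|T_1*T_2*T_3|\leqslant|T_1||T_2||T_3| .
\]
For two tangent slots $a,b$, let $\pi_{ab}$ be the projection
\[
(\pi_{ab}T)_{\cdots i\cdots k\cdots}=\frac1n\,\delta_{ik}\sum_lT_{\cdots l\cdots l\cdots}.
\]

\begin{lemma}\label{lem:comm}
Let $T$ be a normal-valued tensor and let $j\geqslant1$. Then $[\Delta,\nabla^j]T$ is a sum of a bounded number of terms of the following types, with bounded coefficients:
\begin{enumerate}[\rm(i)]
\item $\nabla^jT$;
\item $\frac1n\nabla^jT$ with two tangent slots interchanged;
\item $\pi_{ab}\nabla^jT$, where $b$ is one of the last $j$ slots;
\item $\nabla^{j_1}h*\nabla^{j_2}h*\nabla^{j_3}T$ with $j_1+j_2+j_3=j$.
\end{enumerate}
In a term of type {\rm(iv)}, all indices of $T$, with at most one exception, remain in their original slots of the factor $\nabla^{j_3}T$. The exceptional index is carried by one of the first two factors.
\end{lemma}

The computation is given in Appendix~\ref{app:comm}.

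\begin{lemma}\label{lem:bounds}
For every $j\geqslant0$, the tensors $\nabla^jh$, $\nabla^j\Delta h$ and $\Delta\nabla^jh$ are bounded.
\end{lemma}

\begin{proof}
The terms $\Gamma h$ and $\cC$ in \eqref{eq:simons} are sums of terms $h*h*h$. By this and Lemma~\ref{lem:comm}, it suffices to bound $\nabla^jh$. The case $j=0$ is \eqref{eq:hyp}. If the derivatives of order less than $j$ are bounded, then
\[
|\Delta\nabla^{j-1}h|\leqslant C,\qquad |\Delta\nabla^jh|\leqslant C(1+|\nabla^jh|).
\]
Hence, for a large constant $C_1$,
\[
\Delta\bigl(|\nabla^jh|^2+C_1|\nabla^{j-1}h|^2\bigr)\geqslant|\nabla^jh|^2-C .
\]
Evaluating at a maximum point of the function in parentheses bounds this function.
\end{proof}

\section{A key proposition}

For a constant symmetric $n\times n$ matrix $Q$, consider the \emph{partial trace}
\[
\tr(Qh)=\bigl(\tr(QA_1),\dots,\tr(QA_q)\bigr):\cF\longrightarrow\RR^q .
\]
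We write $Qh=(QA_1,\dots,QA_q)$. The gap between $\Gamma$ and $1$ is used only in the next proposition.

\begin{proposition}\label{prop:key}
For every symmetric matrix $Q$,
\begin{equation}\label{eq:key}
|\tr(Qh)|^2\leqslant\frac1\eps\int_0^\infty e^{-\eps t}P_t|\tr(Q\cC)|^2\,dt .
\end{equation}
Consequently,
\begin{equation}\label{eq:nuclear}
\sum_\alpha\|A_\alpha\|_*\leqslant C,
\end{equation}
and every projection $Q$ satisfies
\begin{equation}\label{eq:keyproj}
|\tr(Qh)|^2\leqslant C\int_0^\infty e^{-\eps t}P_t|Qh|^2\,dt .
\end{equation}
\end{proposition}

\begin{proof}
Put $f=\tr(Qh)$ and $k=\tr(Q\cC)$. By \eqref{eq:simons}, $\Delta f=(1-\Gamma)f-k$. Thus
\[
\Delta|f|^2\geqslant2\eps|f|^2-2|f||k|\geqslant\eps|f|^2-\eps^{-1}|k|^2,
\]
and therefore
\[
\frac{d}{dt}\bigl(e^{-\eps t}P_t|f|^2\bigr)\geqslant-\eps^{-1}e^{-\eps t}P_t|k|^2 .
\]
Integration over $[0,\infty)$ gives \eqref{eq:key}.

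Each component of $k$ is a sum of a bounded number of terms $\pm\tr(QA_\alpha A_\beta A_\gamma)$. If $\|Q\|_{\op}\leqslant1$, each term is at most $|h|^3$ in absolute value, so $|f|\leqslant C$. Given a frame $u$, the choice $Q=\operatorname{sgn}A_\alpha(u)$ proves \eqref{eq:nuclear} at $u$. If $Q$ is a projection, each term is at most $|Qh||h|^2$ in absolute value, which proves \eqref{eq:keyproj}.
\end{proof}

The derivatives of partial traces are bounded as well.

\begin{corollary}\label{cor:trace}
Let $Q$ be a projection, and let $f_j=\tr(Q\nabla^jh)$, where the trace is taken in the first two slots. Then $|f_j|\leqslant C_j$, with $C_j$ independent of $n$ and $Q$.
\end{corollary}

\begin{proof}
We claim that
\begin{equation}\label{eq:Deltafj}
|\Delta f_j|\leqslant C\bigl(1+|f_0|+\cdots+|f_j|\bigr).
\end{equation}
Since $Q$ is constant, $\Delta f_j=\tr(Q\Delta\nabla^jh)$. Expand $\Delta\nabla^jh$ by \eqref{eq:simons} and Lemma~\ref{lem:comm}.

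The term $\nabla^jh$ contributes $f_j$. A term of type (ii) contributes at most $Cn^{-1}|Q|\leqslant Cn^{-1/2}$. A term of type (iii) with $a\notin\{1,2\}$ contributes $\pi_{ab}f_j$. If $a\in\{1,2\}$, its contribution is $\frac1nQ$ applied to one slot of a trace of $\nabla^jh$, and has norm at most $Cn^{-1/2}$.

It remains to consider the triple products, which come from $\Gamma h$, from $\cC$ and from type (iv). In each of them, the first two indices either lie on different factors, or occupy the first two slots of a single factor $\nabla^ih$ with $i\leqslant j$. In the first case, we absorb $Q$ into one factor and obtain a bounded $*$-product. In the second case, the contribution is at most $C|f_i|$. This proves \eqref{eq:Deltafj}.

By \eqref{eq:nuclear}, $f_0$ is bounded. Suppose that $f_0,\dots,f_{j-1}$ are bounded. Since $\sum_k|E_kf_{j-1}|^2=|f_j|^2$, we get from \eqref{eq:Deltafj}, for a large constant $C'$,
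\[
\Delta\bigl(|f_j|^2+C'|f_{j-1}|^2\bigr)\geqslant|f_j|^2-C .
\]
The maximum principle on $\cF$ completes the induction.
\end{proof}

\section{Concentration in finitely many directions}

Mark one tangent slot of a tensor $T$. Regard $T$ as a matrix with $n$ rows indexed by this slot, and with columns indexed by all the other slots. For $\delta>0$, define the norm
\[
\|T\|_\delta=\min\bigl\{\delta\|T'\|_*+|T''|:\ T=T'+T''\bigr\}.
\]
It is nondecreasing in $\delta$ and is at most $|T|$. The first slot is marked unless we say otherwise.

\begin{lemma}\label{lem:norm}
The norm $\|\cdot\|_\delta$ has the following properties.
\begin{enumerate}[\rm(a)]
\item If $L$ is a linear map acting on the unmarked slots, then $\|LT\|_\delta\leqslant\|L\|_{\op}\|T\|_\delta$.
\item If the matrix $T$ has rank at most $r$, then $\|T\|_\delta\leqslant\delta\sqrt r\,|T|$.
\item There is a subspace $V\subset\RR^n$ with $\dim V\leqslant\delta^{-2}$ such that $|QT|\leqslant\|T\|_\delta$ for every projection $Q$ vanishing on $V$.
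\item If $n\geqslant\delta^{-2}$, then $\|\pi_{ab}T\|_\delta\leqslant\|T\|_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from the corresponding properties of $\|\cdot\|_*$ and $|\cdot|$. Let $T=T'+T''$ be an optimal decomposition, and let $s_1\geqslant s_2\geqslant\cdots$ be the singular values of $T'$. With $r=\lfloor\delta^{-2}\rfloor$,
\[
\sum_{i>r}s_i^2\leqslant s_{r+1}\|T'\|_*\leqslant\frac{\|T'\|_*^2}{r+1}\leqslant\delta^2\|T'\|_*^2 .
\]
So (c) holds with $V$ spanned by the first $r$ left singular vectors of $T'$.

If neither $a$ nor $b$ is marked, (d) follows from (a). Otherwise, $|\pi_{ab}Z|\leqslant n^{-1/2}|Z|$ for every $Z$ of rank one. Hence $|\pi_{ab}T|\leqslant n^{-1/2}\|T'\|_*+|T''|\leqslant\|T\|_\delta$.
\end{proof}

A bounded tensor $T$, given on each member of our sequence, is called \emph{tight} in the marked slot if
\[
\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \sup_{\cF}\|T\|_\delta=0 .
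\]
If $T$ depends on parameters, the supremum is also taken over them. By Lemma~\ref{lem:norm}(a), a $*$-product of bounded tensors is tight in a slot if the factor carrying that slot is tight in it.

\begin{lemma}\label{lem:tight}
For every $j\geqslant0$, the tensor $\nabla^jh$ is tight in every tangent slot.
\end{lemma}

\begin{proof}
By \eqref{eq:nuclear}, $\|h\|_\delta\leqslant C\delta$, which settles the case $j=0$. Suppose that the lemma holds up to order $j$. Put $T=\nabla^jh$ and $U=\nabla T$. Let $\bar U$ be the symmetrization of $U$ in its $m=j+3$ tangent slots.

By the Codazzi equation, $U$ is symmetric in its first three slots. By the Ricci identity, interchanging two adjacent derivative slots changes $U$ by $*$-products of derivatives of $h$ of order at most $j-1$, and by terms obtained by permuting the slots of $\frac1n\operatorname{Id}\otimes\nabla^{j-1}h$. The latter have norm at most $Cn^{-1/2}$. Thus $U-\bar U$ is tight in every tangent slot. It is therefore enough to prove that $U$ is tight in the first slot.

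Let $\eta\in(0,1)$. In this proof, $C$ is independent of $\eta$. Choose $\delta$ so that $\|T\|_\delta\leqslant\eta^4$ everywhere for large $n$. At each frame, write the singular value decomposition of $T$ as $T=\sum_is_iv_iw_i^*$, and set
\[
\Pi=\sum_{s_i>\delta}v_iv_i^*,\qquad
\Pi'=\sum_{s_i>\delta}w_iw_i^*,\qquad
\rho=\Bigl(\sum_k\bigl|(1-\Pi)(\nabla_kT)(1-\Pi')\bigr|^2\Bigr)^{1/2}.
\]

\medskip
\noindent\textbf{Step 1.} We show that $\rho$ is small on average. Put
\[
\phi(s)=\delta\bigl(\sqrt{\delta^2+s^2}-\delta\bigr),\qquad
\widehat T=\begin{pmatrix}0&T\\T^*&0\end{pmatrix},\qquad
\Phi(T)=\tr\phi(\widehat T).
\]
The gradient of $\Phi$ is $2Y$, where $Y=\sum_i\phi'(s_i)v_iw_i^*$. For $s\geqslant0$ we have $0\leqslant\phi'(s)\leqslant\min\{\delta,s\}$ and $0\leqslant\phi(s)\leqslant s\phi'(s)$. Hence $\|Y\|_{\op}\leqslant\delta$ and $|Y|\leqslant|T|\leqslant C$, so that $\langle Y,T\rangle\leqslant C\|T\|_\delta$. It follows that
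\[
0\leqslant\Phi(T)\leqslant2\langle Y,T\rangle\leqslant C\eta^4,\qquad
|Y|^2\leqslant\langle Y,T\rangle\leqslant C\eta^4 .
\]

Take an orthonormal eigenbasis of $\widehat T$, with eigenvalues $\mu_a$. The formula for the derivative of a matrix function \cite[Section V.3]{Bhatia} gives
\[
D^2\Phi(Z,Z)=\sum_{a,b}\frac{\phi'(\mu_a)-\phi'(\mu_b)}{\mu_a-\mu_b}\,\widehat Z_{ab}^{\,2},
\]
where the quotient means $\phi''(\mu_a)$ if $\mu_a=\mu_b$. All terms are nonnegative, and $\phi''\geqslant2^{-3/2}$ on $[-\delta,\delta]$. Keeping the terms with $|\mu_a|,|\mu_b|\leqslant\delta$, we obtain
\[
D^2\Phi(Z,Z)\geqslant\frac12\bigl|(1-\Pi)Z(1-\Pi')\bigr|^2 .
\]
Since $\Delta T$ is bounded,
\[
\Delta\bigl(\Phi(T)\bigr)=\sum_kD^2\Phi(\nabla_kT,\nabla_kT)+2\langle Y,\Delta T\rangle\geqslant\frac12\rho^2-C\eta^2 .
\]
Apply $P_t$ and integrate over $[0,\eta^2]$. The left-hand side gives $P_{\eta^2}\Phi(T)-\Phi(T)\leqslant C\eta^4$. Hence $\int_0^{\eta^2}P_t(\rho^2)\,dt\leqslant C\eta^4$, and by the Cauchy--Schwarz inequality,
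\begin{equation}\label{eq:rho}
\frac1{\eta^2}\int_0^{\eta^2}P_t\rho\,dt\leqslant C\eta .
\end{equation}

\medskip
\noindent\textbf{Step 2.} We estimate $U$ pointwise in terms of $\rho$. Write $U=\Pi U+U'+U''$, where
\[
U'_k=(1-\Pi)(\nabla_kT)\Pi',\qquad U''_k=(1-\Pi)(\nabla_kT)(1-\Pi').
\]
Then $|U''|=\rho$. Moreover, $U_k'=\Lambda_kT$ with
\[
\Lambda_k=\sum_{s_i>\delta}s_i^{-1}(1-\Pi)(\nabla_kT)w_iv_i^*,\qquad
\sum_k|\Lambda_k|^2\leqslant C\delta^{-2}.
\]
Thus $U'$ is obtained from $T$ by a linear map of norm at most $C/\delta$ acting on the first slot. Since $\delta$ is fixed, $U'$ is tight in the second slot.

Choose $\delta'>0$ so that, for large $n$, we have $\|U-\bar U\|_{\delta'}\leqslant\eta$ with the first slot marked and $\|U'\|_{\delta'}\leqslant\eta$ with the second slot marked. At a given frame, let $V$ be the sum of the range of $\Pi$ and the two subspaces provided by Lemma~\ref{lem:norm}(c). Its dimension is at most $r=C\delta^{-2}+2(\delta')^{-2}$. Let $Q_a$ be the projection onto $V^\perp$ acting in slot $a$, and put $R_a=1-Q_a$. Then
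\[
|Q_1Q_2\bar U|\leqslant|Q_1(\bar U-U)|+|Q_2U'|+|U''|\leqslant2\eta+\rho .
\]
Since $\bar U$ is symmetric, the same bound holds for $Q_1Q_b\bar U$ for every $b\geqslant2$. Now
\[
\bar U=R_1\bar U+Q_1R_2\cdots R_m\bar U+\sum_{b=2}^mQ_1R_2\cdots R_{b-1}Q_b\bar U .
\]
The first two terms have rank at most $r$ and $qr^{m-1}$, respectively. By Lemma~\ref{lem:norm}(b), there is $\delta''\in(0,\delta']$, independent of $n$ and of the frame, such that
\begin{equation}\label{eq:pointwise}
\|U\|_{\delta''}\leqslant C(\rho+\eta).
\end{equation}

\medskip
\noindent\textbf{Step 3.} Since $\Delta U$ is bounded, $|U-P_tU|\leqslant Ct$. By \eqref{eq:jensen}, \eqref{eq:pointwise} and \eqref{eq:rho},
\[
\|U\|_{\delta''}\leqslant C\eta^2+\frac1{\eta^2}\int_0^{\eta^2}P_t\|U\|_{\delta''}\,dt\leqslant C\eta
\]
for large $n$. As $\eta$ is arbitrary, $U$ is tight in the first slot.
\end{proof}

We next pass this property through the heat semigroup. Call a normal-valued tensor $T$ \emph{admissible} if, for every $j\geqslant0$, the tensors $\nabla^jT$ and $\nabla^j\Delta T$ are bounded and $\nabla^jT$ is tight in the first slot. These conditions are required uniformly in any parameters. By Lemmas~\ref{lem:bounds} and~\ref{lem:tight}, $h$ is admissible.

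\begin{lemma}\label{lem:heat}
Fix $\tau>0$, and regard $t\in[0,\tau]$ as a parameter. If $\nabla^jT$ is bounded for every $j\geqslant0$, then so is $\nabla^jP_tT$. If $T$ is admissible, then so are $\nabla T$ and $P_tT$.
\end{lemma}

\begin{proof}
By Duhamel's formula,
\begin{equation}\label{eq:duhamel}
\nabla^jP_tT=P_t\nabla^jT-\int_0^tP_{t-s}\bigl([\Delta,\nabla^j]P_sT\bigr)\,ds .
\end{equation}
Lemmas~\ref{lem:comm} and~\ref{lem:bounds} give $|[\Delta,\nabla^j]P_sT|\leqslant C\sum_{i\leqslant j}|\nabla^iP_sT|$. The first assertion follows from \eqref{eq:jensen} and Gronwall's inequality.

Let $T$ be admissible. The identity $\Delta\nabla T=\nabla\Delta T+[\Delta,\nabla]T$ shows that $\nabla T$ is admissible. The first assertion bounds all derivatives of $P_tT$ and of $\Delta P_tT=P_t\Delta T$. To prove tightness, let $n\geqslant\delta^{-2}$ and put
\[
y(t)=\sum_{i\leqslant j}\sup_{\cF}\|\nabla^iP_tT\|_\delta .
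\]
Let $z$ be the largest of the numbers $\sup_{\cF}\|\nabla^ih\|_\delta$, over $i\leqslant j$ and all choices of the marked slot.

We estimate the terms of $[\Delta,\nabla^i]P_sT$, $i\leqslant j$, in the norm $\|\cdot\|_\delta$. Terms of types (i) and (iii) are at most $y(s)$, by Lemma~\ref{lem:norm}(d). Terms of type (ii) are at most $C/n$. In a term of type (iv), the first index lies either in the first slot of a derivative of $P_sT$ or on a derivative of $h$. By Lemma~\ref{lem:norm}(a), such a term is at most $C(y(s)+z)$. Thus \eqref{eq:duhamel} gives
\[
y(t)\leqslant y(0)+C\int_0^t\Bigl(y(s)+z+\frac1n\Bigr)ds .
\]
Hence $y(t)\leqslant C(y(0)+z+1/n)$ on $[0,\tau]$, with $C$ independent of $\delta$. Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\section{Vanishing of the partial trace}

Tightness of $h$ provides a subspace of bounded dimension that almost carries $h(u_t)$, but this subspace depends on the Brownian path. To use \eqref{eq:keyproj}, we need a single subspace that works for most paths. We find it from the chaos expansion of $h(u_t)$.

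It\^o's formula applied to $(P_{t-s}T)(u_s)$ gives
\[
T(u_t)=P_tT(u)+\sqrt2\sum_k\int_0^t(\nabla_kP_{t-s}T)(u_s)\,dW_s^k .
\]
Start with $T=h$ and apply this formula repeatedly to the integrand, as in \cite{VK}. After $J+1$ steps the remainder is a $(J+1)$-fold It\^o integral, which is orthogonal to all Wiener chaoses of order at most $J$. Hence the component $F_J$ of $h(u_t)$ in the $J$-th chaos is the $J$-fold It\^o integral of the deterministic kernel
\[
c_J(t_0,\dots,t_J)=2^{J/2}\bigl(P_{t_0}\nabla P_{t_1}\nabla\cdots\nabla P_{t_J}h\bigr)(u)
\]
over the simplex $t_i\geqslant0$, $t_0+\cdots+t_J=t$. For a projection $Q$ acting on the first slot, the It\^o isometry gives
\begin{equation}\label{eq:chaos}
P_t|Qh|^2(u)=\sum_{J\geqslant0}\EE|QF_J|^2,\qquad
\EE|QF_J|^2\leqslant\frac{t^J}{J!}\sup|Qc_J|^2 .
\end{equation}

The tail of this series is small uniformly in the dimension.

\begin{lemma}\label{lem:tail}
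For every $\tau>0$ there is $C_\tau$, independent of $n$ and $u$, such that
\[
\sum_{J\geqslant1}J\,\EE|F_J|^2\leqslant C_\tau\qquad\text{for all }t\in[0,\tau].
\]
\end{lemma}

This is proved in Appendix~\ref{app:malliavin}.

\begin{proposition}\label{prop:vanish}
For every $\eta>0$ there is an integer $r$ such that the following holds for all large $n$. For every $u\in\cF$ there is a subspace $V_u\subset\RR^n$ with $\dim V_u\leqslant r$ such that
\[
|Qh(u)|^2\leqslant\eta,\qquad |\tr(Qh)(u)|\leqslant\eta
\]
for every projection $Q$ vanishing on $V_u$.
\end{proposition}

\begin{proof}
Let $\tau,\theta>0$, and choose an integer $J_0\geqslant C_\tau/\theta$. For $J\leqslant J_0$, consider $c_J$ on the parameter set $t_i\geqslant0$, $\sum t_i\leqslant\tau$. By Lemma~\ref{lem:heat}, $c_J$ is tight in the first slot, uniformly in the parameters and in $u$.

The derivative $\partial c_J/\partial t_i$ is obtained by replacing $P_{t_i}$ with $P_{t_i}\Delta$. This $\Delta$ acts on an admissible tensor, so the derivative is bounded, again by Lemma~\ref{lem:heat}. Hence $c_J$ is Lipschitz in the parameters, with a constant independent of $n$ and $u$.

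Choose a sufficiently fine finite net in each parameter set, independent of $n$ and $u$. Apply Lemma~\ref{lem:norm}(c), with a sufficiently small $\delta$, to $c_J$ at each point of the net, for every $J\leqslant J_0$. Let $V_u$ be the sum of the resulting subspaces. Its dimension is bounded, and for large $n$ every projection $Q$ vanishing on $V_u$ satisfies
\[
\sup|Qc_J|^2\leqslant\theta e^{-\tau}\qquad(J\leqslant J_0).
\]
By \eqref{eq:chaos} and Lemma~\ref{lem:tail},
\[
P_t|Qh|^2(u)\leqslant\theta+\frac{C_\tau}{J_0}\leqslant2\theta\qquad(0\leqslant t\leqslant\tau).
\]
In particular, $|Qh(u)|^2\leqslant2\theta$. For $t>\tau$ we use $|Qh|^2\leqslant q$. Then \eqref{eq:keyproj} gives
\[
|\tr(Qh)(u)|^2\leqslant C(\theta+e^{-\eps\tau}),
\]
where $C$ depends only on $q$ and $\eps$. It remains to take $\tau$ large and $\theta$ small.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

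\begin{proof}[Proof of Theorem~\ref{thm:main}]
We continue with the sequence of counterexamples fixed in Section 2. Let $\mu$ be the maximum of the component $h^1_{11}$ on $\cF$, and let $u$ be a frame where it is attained. Write $v=e_1$ for the first tangent vector of this frame and $\xi$ for its first normal vector.

\medskip
\noindent\textbf{Step 1.} Every shape operator in a unit normal direction has operator norm at most $\mu$. By \eqref{eq:nuclear},
\[
|h|^2\leqslant\mu\sum_\alpha\|A_\alpha\|_*\leqslant C\mu .
\]
In our normalization, Theorem~\ref{thm:simons} gives $\max|h|^2\geqslant1/2$. Therefore
\begin{equation}\label{eq:mu}
\mu\geqslant c
\end{equation}
for a constant $c=c(q,\eps)>0$.

\medskip
\noindent\textbf{Step 2.} Let $\sigma\in(0,1)$, and apply Proposition~\ref{prop:vanish} with $\eta=\sigma^3$. Let $\gamma$ be the integral curve of $E_1$ with $\gamma(0)=u$. Let $Q$ be the projection onto the orthogonal complement of
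\[
\RR e_1+V_{\gamma(-\sigma)}+V_{\gamma(0)}+V_{\gamma(\sigma)} .
\]
Its rank is at least $n-3r-1$. Put $g(s)=\tr(QA_1)(\gamma(s))$. Then $|g|\leqslant\sigma^3$ at $s=0$ and $s=\pm\sigma$. By Corollary~\ref{cor:trace}, $|g'''|\leqslant C$, with $C$ independent of $Q$ and hence of $\sigma$. Taylor's formula gives
\begin{equation}\label{eq:g}
|g''(0)|\leqslant\frac{|g(\sigma)-2g(0)+g(-\sigma)|}{\sigma^2}+C\sigma\leqslant C\sigma .
\end{equation}
If $w$ runs through an orthonormal basis of the range of $Q$, then
\[
g''(0)=\sum_w\bigl\langle(\nabla^2_{v,v}h)(w,w),\xi\bigr\rangle .
\]

\medskip
\noindent\textbf{Step 3.} Let $w\perp v$ be a unit vector. By the Codazzi equation and the Ricci identity,
\[
(\nabla^2_{w,w}h)(v,v)-(\nabla^2_{v,v}h)(w,w)
=R^\perp(w,v)h(v,w)-h\bigl(R(w,v)v,w\bigr)-h\bigl(v,R(w,v)w\bigr).
\]
The Gauss and Ricci equations give
\begin{align*}
R(w,v)v&=\tfrac1nw+A_{h(v,v)}w-A_{h(v,w)}v,\\
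R(w,v)w&=-\tfrac1nv+A_{h(v,w)}w-A_{h(w,w)}v,\\
R^\perp(w,v)\zeta&=h(w,A_\zeta v)-h(v,A_\zeta w).
\end{align*}
Consequently,
\[
(\nabla^2_{w,w}h)(v,v)=(\nabla^2_{v,v}h)(w,w)+\frac1n\bigl(h(v,v)-h(w,w)\bigr)+h\bigl(v,A_{h(w,w)}v\bigr)+\mathcal E(w),
\]
where $|\mathcal E(w)|\leqslant C|h(w,\cdot)|^2$.

Since $h^1_{11}$ attains its maximum at $u$, the left-hand side has nonpositive inner product with $\xi$. Take this inner product and sum over an orthonormal basis of the range of $Q$. We have $\sum_wh(w,w)=\tr(Qh)$ and $\sum_w|h(w,\cdot)|^2=|Qh|^2$. Therefore
\[
0\geqslant g''(0)+\frac{n-3r-1}{n}\,\mu-C|\tr(Qh)(u)|-C|Qh(u)|^2 .
\]
By \eqref{eq:mu}, \eqref{eq:g} and Proposition~\ref{prop:vanish}, for large $n$,
\[
\frac{n-3r-1}{n}\,c\leqslant C\sigma .
\]
Here $r$ depends on $\sigma$ but not on $n$, while $c$ and $C$ depend only on $q$ and $\eps$. Letting $n\to\infty$ and then $\sigma\to0$ gives $c\leqslant0$, a contradiction.
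\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:yau}]
We return to the unit sphere. Suppose first that $M$ is minimal and $K\geqslant\eps$. Let $\xi$ be a unit normal vector, and choose an orthonormal basis $e_i$ with $A_\xi e_i=a_ie_i$. Put
\[
G_{ij}=\langle h(e_i,e_i),h(e_j,e_j)\rangle+1-\eps .
\]
The diagonal entries of the symmetric matrix $G$ are positive, and the others are nonnegative by the Gauss equation. By minimality, each row has sum $(1-\eps)n$. Hence $\|G\|_{\op}\leqslant(1-\eps)n$. Since $\sum_ia_i=0$,
\[
|A_\xi|^4\leqslant\Bigl|\sum_ia_ih(e_i,e_i)\Bigr|^2=\sum_{i,j}G_{ij}a_ia_j\leqslant(1-\eps)n|A_\xi|^2 .
\]
By Theorem~\ref{thm:main}, $M$ is totally geodesic.

The general case reduces to this one by a classical argument; see \cite{Yau}. Let $\mathbf H=\frac1n\tr h$ be parallel. Then $A_{\mathbf H}$ is a Codazzi tensor with constant trace. With $b_i$ denoting its eigenvalues,
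\[
\frac12\Delta|A_{\mathbf H}|^2=|\nabla A_{\mathbf H}|^2+\sum_{i<j}K_{ij}(b_i-b_j)^2 .
\]
Since $K>0$, integration gives $A_{\mathbf H}=H^2\operatorname{Id}$. If $x$ is the position vector, it follows that $x+(\mathbf H-x)/(1+H^2)$ is constant. The Euclidean mean curvature vector of $M$ is $\mathbf H-x$. So $M$ is minimal in the $(n+q)$-sphere of radius $(1+H^2)^{-1/2}$ about this point. After rescaling, the first case shows that $M$ is totally geodesic in that sphere. Hence $M$ is totally umbilical in $\Sph^{n+q}$.
\end{proof}

\appendix

\section{The commutation formula}\label{app:comm}

In this appendix, we prove Lemma~\ref{lem:comm}. Let $\cR$ be the curvature of $TM\oplus NM$, and write $\cR_{lk}=\cR(e_l,e_k)$. By the Gauss and Ricci equations, $\cR=\cR^0+\cR^1$. Here $\cR^0$ is parallel, vanishes on $NM$, and is given on $TM$ by
\[
\cR^0(X,Y)Z=\frac1n\bigl(\langle Y,Z\rangle X-\langle X,Z\rangle Y\bigr),
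\]
while $\cR^1$ is a sum of terms $h*h$. All traces of $h$ and $\nabla h$ vanish, by minimality and the Codazzi equation. Hence $\sum_l\nabla_l\cR_{lk}$ is a sum of terms $h*\nabla h$, and
\[
\Ric=\frac{n-1}{n}\operatorname{Id}-B,\qquad B=\sum_\alpha A_\alpha^2 .
\]

Two applications of the Ricci identity give
\[
\Delta\nabla_kT-\nabla_k\Delta T=\sum_l\Bigl(\Ric_{kl}\nabla_lT+2\,\cR_{lk}\cdot\nabla_lT+(\nabla_l\cR_{lk})\cdot T\Bigr),
\]
where the dot denotes the action as a derivation on the slots of $T$. The multiple of the identity in $\Ric$ gives a term of type (i). The action of $\cR^0$ on the slot with index $i$ contributes
\[
\frac2n\Bigl(\nabla_iT_{\cdots k\cdots}-\delta_{ik}\sum_l\nabla_lT_{\cdots l\cdots}\Bigr),
\]
which consists of terms of types (ii) and (iii). All other terms are of type (iv). A derivation acts on one slot at a time, which gives the statement about the indices. This proves the lemma for $j=1$. The general case follows from the Leibniz rule and
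\[
[\Delta,\nabla^j]T=\sum_{i=0}^{j-1}\nabla^{i}\,[\Delta,\nabla]\,\nabla^{j-1-i}T .
\]

Since $|\cR^0|^2=2(n-1)/n$, Lemma~\ref{lem:bounds} also shows that
\begin{equation}\label{eq:curv}
|\cR|+|\operatorname{div}\cR|+|B|\leqslant C .
\end{equation}

\section{The tail of the chaos expansion}\label{app:malliavin}

In this appendix, we prove Lemma~\ref{lem:tail}. Put $F=h(u_t)$, and let $D_s^k$ denote the Malliavin derivative with respect to $W^k$ at time $s$. We use two standard facts \cite[Sections 1.2, 2.2 and 2.3]{Nualart}. First,
\begin{equation}\label{eq:number}
\sum_{J\geqslant1}J\,\EE|F_J|^2=\int_0^t\sum_k\EE|D^k_sF|^2\,ds .
\end{equation}
Second, $D_s^ku_t$ is $\sqrt2$ times the image of $E_k(u_s)$ under the differential of the stochastic flow from time $s$ to time $t$. Both facts apply because $\cF$ is compact and the fields $E_k$ are smooth.

Fix $s$. Let $x_k(t)\in\RR^n$ and $\Omega_k(t)\in\mathfrak{so}(n)\oplus\mathfrak{so}(q)$ be the horizontal and vertical components of this image. The structure equations of $\cF$ give the variational equations
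\[
dx_k=\sqrt2\,\Omega_k\circ dW,\qquad
d\Omega_k=\sqrt2\,\cR(\circ\,dW,x_k),\qquad
x_k(s)=e_k,\quad\Omega_k(s)=0 .
\]
In It\^o form, they read
\begin{align*}
dx_k&=\sqrt2\,\Omega_k\,dW-\Ric(x_k)\,dt,\\
d\Omega_k&=\sqrt2\,\cR(dW,x_k)+\sum_i\bigl((\nabla_i\cR)(e_i,x_k)+\cR(e_i,\Omega_ke_i)\bigr)\,dt .
\end{align*}

Let $X$ be the matrix with columns $x_k$. Put $\kappa=(n-1)/n$ and $Z=X-e^{-\kappa(t-s)}\operatorname{Id}$. The columns $z_k$ of $Z$ satisfy
\[
dz_k=\sqrt2\,\Omega_k\,dW+(Bx_k-\kappa z_k)\,dt,\qquad z_k(s)=0 .
\]
For every linear map $L$ from $\RR^n$ to a Euclidean space,
\begin{equation}\label{eq:LX}
\sum_k|Lx_k|^2\leqslant|L|^2\|X\|_{\op}^2\leqslant|L|^2(1+|Z|)^2 .
\end{equation}
Also, $|\sum_i\cR(e_i,\Omega_ke_i)|\leqslant|\cR||\Omega_k|$.

Set $N=|Z|^2+\sum_k|\Omega_k|^2$. By \eqref{eq:curv} and \eqref{eq:LX}, the squared norms of the drift and of the diffusion coefficient of the process $(z_k,\Omega_k)_{k=1}^n$ are at most $C(1+N)$. It\^o's formula gives
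\[
\frac d{dt}\EE N\leqslant C(1+\EE N),\qquad N(s)=0 .
\]
Hence $\EE N\leqslant e^{C\tau}$ for $s\leqslant t\leqslant\tau$.

Finally,
\[
|D_s^kF|\leqslant\sqrt2\bigl(|\nabla_{x_k}h|+|\Omega_k\cdot h|\bigr)(u_t).
\]
Since $h$ and $\nabla h$ are bounded, \eqref{eq:LX} gives $\sum_k|D_s^kF|^2\leqslant C(1+N)$. Together with \eqref{eq:number}, this proves Lemma~\ref{lem:tail}.

\end{document}
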